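\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\Qt}{Q_m^{\rm tr}}
\newcommand{\pf}{\noindent{\em Proof.} }
\numberwithin{equation}{section}

\begin{document}
\title[Quasi-invariants and $\W$-algebras]{Quasi-invariants and higher rank singlet and triplet $\W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n,p\ge2$ we relate the singlet and triplet vertex algebras of type $A_{n-1}$ to the $(p-1)$-quasi-invariants of symmetric groups. We show that the Baker--Akhiezer function of the Calogero--Moser system is a correlation function of $n$ screened vertex operators. We deduce that Zhu's algebra of the singlet acts on Feigin--Fuchs modules through exactly the ring of trigonometric quasi-invariants. For $n=2$ this is the coordinate ring of the curve attached to $\W(2,2p-1)$. We also prove that the algebra generated by the $n$ vertex operators is defined by two quadratic relations, and that its dual is the full space of vector-valued quasi-invariants. For $p\ge n-1$ the higher rank triplet algebra is its semi-infinite limit.
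\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The best understood logarithmic conformal field theories are those built on the singlet algebra $\W(2,2p-1)$ and the triplet algebra $\W(2,(2p-1)^3)$. Two explicit pieces of information account for much of this understanding: a list of generators, and a formula for their zero modes on Feigin--Fuchs modules. In \cite{A} the formula was used to identify Zhu's algebra of the singlet with the coordinate ring of a nodal plane curve. That curve is the main tool in the construction of irreducible and indecomposable modules in \cite{AM1}, and it enters again in the study of the triplet \cite{AM2}.

Both algebras have analogues of type $A_{n-1}$,
\begin{center}
$\W^0(p)_{A_{n-1}}\hookrightarrow\W(p)_{A_{n-1}}\hookrightarrow V_{\sqrt p A_{n-1}}$,\quad $p\ge2$,
\end{center}
defined as joint kernels of screening operators \cite{FT}, \cite{AM3}, \cite{CM}. Sugimoto proved that $SL_n$ acts on $\W(p)_{A_{n-1}}$, and for $p\ge n-1$ he obtained its character and its simplicity \cite{S1}, \cite{S2}. A special case with $n=3$, $p=2$ was studied in \cite{AMW}. For general $n$ we know of no description of these algebras by fields and relations, and of no analogue of the curve.

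In this paper we show that both are supplied by the theory of $m$-quasi-invariants, with $m=p-1$. These polynomials were introduced by Chalykh and Veselov \cite{CV} as the symbols of the quantum integrals of the Calogero--Moser system. Firstly, we construct $n$ fields $\psi^1,\dots,\psi^n$ whose correlation function is the Baker--Akhiezer function (cf. Theorem \ref{BA}). Secondly, we determine the image of Zhu's algebra of the singlet in that of the Heisenberg algebra: it is the Gorenstein ring of trigonometric quasi-invariants (cf. Theorem \ref{zhu}). This leads to higher rank versions of the self-extension of \cite{AM1} (cf. Corollary \ref{indec}). Then we find defining relations for the vertex algebra generated by the $\psi^a$, and we identify its dual with vector-valued quasi-invariants (cf. Theorem \ref{pres}). Finally, for $p\ge n-1$ we recover the whole triplet algebra from these spaces as a semi-infinite limit (cf. Theorem \ref{semi}).

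We fall short of a complete determination of Zhu's algebra. The surjection in Theorem \ref{zhu} is injective for $n=2$ by \cite{A}, but we do not prove injectivity for $n\ge3$.

Functional models and semi-infinite constructions go back to Feigin and Stoyanovsky \cite{FS}. They were applied to Virasoro primary fields in \cite{FJM}, and quasiparticle descriptions of the rank one logarithmic models appear in \cite{FFT}. The relation between screening integrals and Calogero--Sutherland eigenfunctions is due to \cite{AMOS}. An iterated residue formula for the Baker--Akhiezer function, close in spirit to Theorem \ref{BA}, was found by Felder and Veselov \cite{FV2}.

\section{Quasi-invariants and the Baker--Akhiezer function}

Throughout the paper $p\ge2$ is an integer and $m=p-1$. For $z=(z_1,\dots,z_N)$ we set $\Delta(z)=\prod_{i<j}(z_i-z_j)$, and $s_{ij}$ denotes the transposition of $z_i$ and $z_j$. A polynomial or power series $f$ is {\em quasi-invariant} if $f-s_{ij}f$ is divisible by $(z_i-z_j)^{2m+1}$ for all $i<j$. The quasi-invariant polynomials form a graded ring
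$$Q_m(N)=\bigoplus_{d\ge0}Q_m(N)_d .$$
Put $D(u)=\prod_{l=-m}^m(u-l)$. The ring $\Qt(N)$ of {\em trigonometric quasi-invariants} (cf. \cite{ER}) consists of the polynomials $f(y)$ such that $f-s_{ij}f$ is divisible by $D(y_i-y_j)$ for all $i<j$. Clearly, the top homogeneous part of an element of $\Qt(N)$ lies in $Q_m(N)$.

We shall use the following results. In (iv), $\tau_\lambda$ is the irreducible $S_N$-module labelled by $\lambda$, $c(\lambda)$ is the sum of the contents of the boxes of $\lambda$, and $s_\lambda$ is the Schur function.

\begin{theorem}\label{known}
{\rm (i) \cite{CV}, \cite{VSC}} There is a function $\Psi_N(z,x)=R(z,x)e^{\sum z_ix_i}$, quasi-invariant in $z$ and in $x$, where $R$ is a sum of polynomials of bidegree $(j,j)$ whose top term is $\Delta(z)^m\Delta(x)^m$.

{\rm (ii) \cite{EG}} For every $d\ge0$, the component of $\Psi_N$ of bidegree $(d,d)$ is a nondegenerate tensor in $Q_m(N)_d\otimes Q_m(N)_d$.

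{\rm (iii) \cite{EG}} The ring $Q_m(N)$ is Gorenstein, and it is free of rank $N!$ over the symmetric polynomials.

{\rm (iv) \cite{FV1}, \cite{BEG}} We have
$$\sum_d\dim{\rm Hom}_{S_N}(\tau_\lambda,Q_m(N)_d)\,q^d=q^{m(\binom N2-c(\lambda))}s_\lambda(1,q,q^2,\dots).$$
\end{theorem}

We also need the standard uniqueness property of the Baker--Akhiezer function $\Psi_N$, and we recall its proof.

\begin{lemma}\label{unique}
Let $x\in\C^N$ have distinct coordinates. Let $R(z)$ be a polynomial of degree at most $m\binom N2$, whose part of that degree is $c\Delta(z)^m$. If $R(z)e^{\sum z_ix_i}$ is quasi-invariant, then it equals $c\Delta(x)^{-m}\Psi_N(z,x)$.
\end{lemma}
\pf After subtracting a multiple of $\Psi_N$ we may assume that $c=0$. Suppose that $R\neq0$, and let $d<m\binom N2$ be its degree. Fix $i<j$, and put $u=z_i-z_j$ and $\kappa=(x_i-x_j)/2\ne0$. Write $R=\sum_rR_ru^r$, where $R_r$ depends on $z_i+z_j$ and on the other variables, so that $\deg R_r\le d-r$. Quasi-invariance says that the coefficients of $u,u^3,\dots,u^{2m-1}$ in $Re^{\kappa u}$ vanish. Equivalently,
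$$\sum_r(2l-1)(2l-2)\cdots(2l-r)\,\kappa^{-r}R_r=0,\qquad l=1,\dots,m.$$
Let $r_0<m$, and take the components of degree $d-r_0$ in the first $r_0+1$ equations. Only $R_0,\dots,R_{r_0}$ contribute, and the coefficient matrix is invertible because it is of Vandermonde type. So $\deg R_{r_0}<d-r_0$. Hence the top part of $R$ is divisible by $u^m$. As this holds for all $i<j$, the top part is divisible by $\Delta(z)^m$, which is a contradiction. \qed

\section{Vertex operator algebras $\M$ and $\W$}

\subsection{Definitions}
Let $n\ge2$, and let $L=\bigoplus_{i=1}^n\Z\beta_i$ with $\langle\beta_i,\beta_j\rangle=p\delta_{ij}$. Let $M(1)$ be the Heisenberg vertex algebra of $L\otimes\C$, and let $V_L=\bigoplus_{\gamma\in L}M(1)\otimes e^\gamma$ be the lattice vertex superalgebra. Set
$$\alpha_i=\beta_{i+1}-\beta_i,\qquad\delta=\sum_i\beta_i,\qquad\varrho=\frac mp\sum_i\Big(i-\frac{n+1}2\Big)\beta_i .$$
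We choose the conformal vector $\frac1{2p}\sum_i\beta_i(-1)^2{\bf 1}+\varrho(-2){\bf 1}$, so that
\begin{equation}\label{wt}
{\rm wt}(e^\gamma)=\tfrac12\langle\gamma,\gamma\rangle-\langle\gamma,\varrho\rangle,\qquad\langle\alpha_i,\varrho\rangle=m,\qquad\langle\delta,\varrho\rangle=0 .
\end{equation}
The screening operators
$$f_i=e^{\alpha_i}_0,\qquad S_i=e^{-\alpha_i/p}_0\qquad(1\le i<n)$$
preserve conformal weights. The $f_i$ are derivations of $V_L$. They commute with the $S_j$, up to signs that depend only on the lattice component (cf. \cite{A}, \cite{S1}). Thus $\K=\bigcap_i{\rm Ker}_{V_L}S_i$ is a vertex subalgebra which is stable under all $f_i$. Put $L_0=\bigoplus\Z\alpha_i$ and
$$\M=\K\cap M(1),\qquad\W=\K\cap\bigoplus_{\gamma\in L_0}M(1)\otimes e^\gamma .$$
Since $\delta$ is orthogonal to $L_0$, it generates a decoupled boson $M_\delta(1)$, and
$$\M=\W^0(p)_{A_{n-1}}\otimes M_\delta(1),\qquad\W=\W(p)_{A_{n-1}}\otimes M_\delta(1).$$
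We keep this boson because it simplifies the formulas.

\subsection{Zhu's algebra}
For a vertex operator algebra $V$, let $A(V)$ denote Zhu's algebra \cite{Z}. We identify $A(M(1))$ with $\C[y_1,\dots,y_n]$, where
$$y_i=\beta_i(0)+m\Big(\frac{n+1}2-i\Big).$$
Let $\chi:M(1)\to\C[y]$ be the projection. Thus $\chi(v)$ is the eigenvalue of the zero mode of $v$ on the top level of the Feigin--Fuchs module with parameter $y$. For every vertex operator subalgebra $V\subset M(1)$, the map $\chi$ induces an algebra homomorphism $A(V)\to\C[y]$.

We also define the {\em symbol} $\sigma:V_L\to\C[x_1,\dots,x_n]$ by
$$\sigma\big(\beta_{i_1}(-k_1)\cdots\beta_{i_r}(-k_r)\otimes e^\gamma\big)=\prod_j\delta_{k_j,1}\,x_{i_j}.$$
On $M(1)$ this is the projection to $M(1)/C_2(M(1))$. The map $\chi$ sends $\beta_{i_1}(-k_1)\cdots\beta_{i_r}(-k_r){\bf 1}$ to $\prod_j(-1)^{k_j-1}\beta_{i_j}(0)$. Therefore
\begin{equation}\label{top}
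\chi(v)=\sigma(v)|_{x=y}+(\mbox{terms of degree}<d),\qquad v\in M(1)_d .
\end{equation}

We shall use the following known facts. In (i) and (ii) we take $n=2$ and $\alpha=\alpha_1$, and we omit the boson $\delta$.

\begin{theorem}\label{rankone}
{\rm (i) \cite{A}} Zhu's algebra of $\W(2,2p-1)$ is generated by the classes of $\omega$ and $H=f_1e^{-\alpha}$. With $u=y_2-y_1$, we have $\chi(\omega)=(u^2-m^2)/4p$ and $\chi(H)=\pm D(u)/(2m+1)!$.

{\rm (ii) \cite{ALM}} The action of $f_1$ and $\alpha(0)$ on the triplet algebra extends to an action of $SL_2$ by automorphisms fixing $\omega$. The vector $H$ spans the zero weight space of a three-dimensional irreducible submodule.

{\rm (iii) \cite{S1}} For all $n,p\ge2$, the action of the Borel subalgebra generated by the $f_i$ and $\alpha_i(0)$ on $\W(p)_{A_{n-1}}$ extends to an integrable action of $\mathfrak{sl}_n$.
\end{theorem}

\begin{proposition}\label{upper}
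We have $\chi(\M)\subset\Qt(n)$.
\end{proposition}
\pf Fix $i$, and let $K_i$ be the kernel of $S_i$ on $\bigoplus_{j\in\Z}M(1)\otimes e^{j\alpha_i}$. It is the tensor product of a rank one triplet algebra with the Heisenberg algebra of $\alpha_i^\perp$. Its charge zero part $K_i^0$ contains $\M$. By Theorem \ref{rankone}(i), the algebra $\chi(K_i^0)$ is generated by $(y_{i+1}-y_i)^2$, by $D(y_{i+1}-y_i)$, and by the linear forms fixed by $s_{i,i+1}$. So every element of $\chi(\M)$ satisfies the defining condition of $\Qt(n)$ for the pair $(i,i+1)$. It remains to show that $\chi(\M)$ is stable under $S_n$.

Let $\theta_i$ be the Weyl element of the group $SL_2$ acting on $K_i$. It fixes the rank one Virasoro vector and the bosons in $\alpha_i^\perp$, and it sends $H$ to $-H$. Hence $\chi\circ\theta_i=s_{i,i+1}\circ\chi$ on $K_i^0$, since this holds on generators of $A(K_i^0)$.

The space $\W\cap K_i$ is the sum of those weight spaces of $\W$ whose weights lie in $\Z\alpha_i$. By Theorem \ref{rankone}(iii) it is an integrable module for the $i$-th subalgebra $\mathfrak{sl}_2\subset\mathfrak{sl}_n$. Its inclusion in $K_i$ commutes with the Borel subalgebra of $\mathfrak{sl}_2$. Such a map between integrable modules commutes with all of $\mathfrak{sl}_2$. Thus $\theta_i$ preserves $\W\cap K_i^0=\M$, and $\chi(\M)$ is stable under $s_{i,i+1}$. \qed

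\section{The fields $\psi^a$}

Define
$$\psi^1=e^{\beta_1},\qquad\psi^{a+1}=f_a\psi^a\quad(1\le a<n).$$
Since $\langle\beta_1,-\alpha_i/p\rangle\ge0$ for all $i$, we have $\psi^1\in\K$, and so all $\psi^a$ lie in $\K$. They have the parity of $p$ and the conformal weight
$$h=\frac p2+\frac{m(n-1)}2 .$$
By (\ref{wt}), $\psi^a=P_a\otimes e^{\beta_a}$ with $P_a\in M(1)$ of weight $m(a-1)$.

\begin{lemma}\label{symbol}
We have $\sigma(\psi^a)=\pm\prod_{i<a}(x_a-x_i)^m/m!$.
\end{lemma}
\pf Put $t_0=0$. The product formula for lattice vertex operators gives
$$\sigma\big(Y(e^{\alpha_{a-1}},t_{a-1})\cdots Y(e^{\alpha_1},t_1)e^{\beta_1}\big)=\pm\prod_{i=1}^{a-1}(t_i-t_{i-1})^{-p}e^{t_i(x_{i+1}-x_i)},$$
expanded in the region $|t_{a-1}|>\dots>|t_1|$. Take the residues in the order $t_{a-1},\dots,t_1$, using
$${\rm Res}_t\,(t-t')^{-p}e^{t\xi}=e^{t'\xi}\,\xi^m/m!\,.$$
When the residue in $t_i$ is taken, we have $\xi=x_a-x_i$. \qed

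Let $\mathfrak n\subset\mathfrak{gl}_n$ be the Lie algebra of strictly lower triangular matrices. Let $v_1,\dots,v_n$ be the standard basis of $\C^n$, and let $E_{b,a}$ be the matrix units.

\begin{lemma}\label{relations}
The assignment $E_{i+1,i}\mapsto f_i$ defines an action of $\mathfrak n$ on $V_L$, and $v_a\mapsto\psi^a$ is a map of $\mathfrak n$-modules. Moreover, for all $a,b$,
\begin{equation}\label{rel}
\psi^a_j\psi^b=0\quad(j\ge m),\qquad\psi^a_j\psi^b+\psi^b_j\psi^a=0\quad(j\ge-p).
\end{equation}
\end{lemma}
\pf For $|i-j|>1$ the operators $f_i$ and $f_j$ commute. For $|i-j|=1$ we have $[f_i,[f_i,f_j]]=(f_i^2e^{\alpha_j})_0$. The vector $f_i^2e^{\alpha_j}$ has weight $1$ and lies in $M(1)\otimes e^{2\alpha_i+\alpha_j}$, whose lowest weight is $3$. So it vanishes, and the Serre relations hold.

Next, $f_j\psi^1=0$ for $j>1$. Also $f_1^2\psi^1=0$, because ${\rm wt}(e^{\beta_1+2\alpha_1})=h+2$. These are the defining relations of the $\mathfrak n$-module $\C^n$.

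The $f_i$ are derivations, so $v_a\otimes v_b\mapsto Y(\psi^a,z)\psi^b$ is a map of $\mathfrak n$-modules. The module $S^2\C^n$ is generated by $v_1\otimes v_1$, and $Y(\psi^1,z)\psi^1\in z^pV_L[[z]]$. This gives the second relation. The module $\Lambda^2\C^n$ is generated by $v_1\otimes v_2-v_2\otimes v_1$. The image of this vector has coefficients in $M(1)\otimes e^{\beta_1+\beta_2}$, whose lowest weight is $2h-m$. So the image lies in $z^{-m}V_L[[z]]$, and the first relation follows. \qed

For $\mathbf a=(a_1,\dots,a_N)\in\{1,\dots,n\}^N$ we define
$$\Phi_{\mathbf a}(z)=\Delta(z)^m\,Y(\psi^{a_1},z_1)\cdots Y(\psi^{a_N},z_N){\bf 1}.$$

\begin{proposition}\label{quasi}
Let $\psi^1,\dots,\psi^n$ be elements of the parity of $p$ in any vertex superalgebra $V$, and assume that they satisfy (\ref{rel}). Then $\Phi_{\mathbf a}(z)$ lies in $V[[z_1,\dots,z_N]]$ and is quasi-invariant. It changes sign when two pairs $(a_i,z_i)$ and $(a_j,z_j)$ are exchanged.
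\end{proposition}
\pf By the first relation, the fields $Y(\psi^a,z)$ and $Y(\psi^b,w)$ supercommute after multiplication by $(z-w)^m$. An exchange of two adjacent pairs therefore produces the sign $(-1)^p(-1)^m=-1$. The series has no negative powers of $z_N$, so by this symmetry it has no negative powers of any variable.

We have $Y(\psi^a,z)Y(\psi^b,w){\bf 1}=e^{wT}Y(\psi^a,z-w)\psi^b$, where $T$ is the translation operator. By the second relation,
$$\Phi_{(\dots,a,b)}(z)+\Phi_{(\dots,b,a)}(z)$$
is divisible by $(z_{N-1}-z_N)^{m+p}$, and $m+p=2m+1$. By the sign rule, the second summand equals $-s_{N-1,N}\Phi_{(\dots,a,b)}(z)$. This is quasi-invariance for the pair $(N-1,N)$. The sign rule transfers it to all other pairs. \qed

\section{The Baker--Akhiezer function as a correlation function}

\begin{theorem}\label{BA}
Let $a_1,\dots,a_N$ be distinct, and put $x_{\mathbf a}=(x_{a_1},\dots,x_{a_N})$. Then
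$$\sigma(\Phi_{\mathbf a}(z))=\pm\frac{\sigma(\psi^{a_1})\cdots\sigma(\psi^{a_N})}{\Delta(x_{\mathbf a})^m}\,\Psi_N(z,x_{\mathbf a}).$$
In particular, $\sigma(\Phi_{(1,\dots,n)}(z))$ is a nonzero constant multiple of $\Psi_n(z,x)$.
\end{theorem}
\pf The field $Y(\psi^a,z)$ is a sum of normally ordered products of $Y(e^{\beta_a},z)$ with currents and their derivatives. We apply Wick's theorem. The vectors $\beta_{a_i}$ are mutually orthogonal, so contractions between the exponentials give no factor. Every other contraction gives a constant times a negative power of some $z_i-z_j$.

Under $\sigma$, the uncontracted exponential $Y(e^{\beta_a},z)$ becomes $e^{zx_a}$. An uncontracted current $\beta_i(z)$ becomes $x_i$, and its derivatives become $0$. Hence
$$\sigma(\Phi_{\mathbf a}(z))=\pm\Delta(z)^m\Big(\prod_i\sigma(\psi^{a_i})+G\Big)e^{\sum z_ix_{a_i}},$$
where $G$ is a finite sum of polynomials in $x$, each multiplied by a nonempty product of negative powers of the $z_i-z_j$.

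By Proposition \ref{quasi} the left side is a quasi-invariant power series in $z$. So the factor in front of the exponential is a polynomial in $z$. It has degree $m\binom N2$ and top part $\pm\Delta(z)^m\prod_i\sigma(\psi^{a_i})$. Lemma \ref{unique} now gives the formula for all $x$ with distinct coordinates, and hence identically. The last statement follows from Lemma \ref{symbol}. \qed

\section{Zero modes of the singlet algebra}

The coefficients of $\Phi_{(1,\dots,n)}$ lie in $\K\cap(M(1)\otimes e^\delta)$. Since $\delta$ is orthogonal to every $\alpha_i$, this space equals $\M\otimes e^\delta$. So we may write
\begin{equation}\label{H}
\Phi_{(1,\dots,n)}(z)=\sum_{\nu\in\Z_{\ge0}^n}z^\nu\,H_\nu\otimes e^\delta,\qquad H_\nu\in\M .
\end{equation}
The weight of $H_\nu$ is $nh+|\nu|-m\binom n2-{\rm wt}(e^\delta)=|\nu|$. Let $\mathcal H=\bigoplus_d\mathcal H_d$ be the span of the $H_\nu$. These vectors take the place of the rank one generators $\omega$ and $H$.

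\begin{theorem}\label{zhu}
For all $n,p\ge2$ we have
$$\chi(\M)=\Qt(n),\qquad\sigma(\M)=Q_m(n).$$
Thus there are surjective algebra homomorphisms
$$A(\M)\longrightarrow\Qt(n),\qquad\M/C_2(\M)\longrightarrow Q_m(n).$$
Both $\chi$ and $\sigma$ restrict to linear isomorphisms from $\mathcal H$ onto these rings. For $\W^0(p)_{A_{n-1}}$ the images are the restrictions of the two rings to the hyperplanes $\sum y_i=0$ and $\sum x_i=0$.
\end{theorem}
\pf By Proposition \ref{quasi}, the part of (\ref{H}) of degree $d$ in $z$ lies in $Q_m(n)_d\otimes\mathcal H_d\otimes e^\delta$. Hence $\dim\mathcal H_d\le\dim Q_m(n)_d$. By Theorems \ref{BA} and \ref{known}(ii), we have $\sigma(\mathcal H_d)=Q_m(n)_d$. So $\sigma:\mathcal H\to Q_m(n)$ is an isomorphism, and by (\ref{top}) the map $\chi$ is injective on $\mathcal H$.

Let $f\in\Qt(n)$ have degree $d$. Its top part lies in $Q_m(n)_d$, so it equals $\sigma(v)$ for some $v\in\mathcal H_d$. By Proposition \ref{upper} and (\ref{top}), $f-\chi(v)$ is an element of $\Qt(n)$ of smaller degree. By induction, $f\in\chi(\mathcal H)$. Together with Proposition \ref{upper}, this gives $\chi(\mathcal H)=\chi(\M)=\Qt(n)$.

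If $v\in\M_d$, then $\sigma(v)$ is either zero or the top part of $\chi(v)$. In both cases it lies in $Q_m(n)$. The last statement follows by removing the tensor factor $M_\delta(1)$. \qed

The proof also shows that ${\rm gr}\,\Qt(n)=Q_m(n)$, which is known from \cite{ER}. By Theorem \ref{known}(iii) we obtain the following consequence.

\begin{corollary}
The algebra of zero modes of $\M$ on the top levels of Feigin--Fuchs modules is Gorenstein. It is free of rank $n!$ over $\C[y]^{S_n}$.
\end{corollary}

For $n=2$, the restriction of $\Qt(2)$ to the line $y_1+y_2=0$ is $\C[u^2,D(u)]$. This is the coordinate ring of the curve in \cite{A} and \cite{AM1}.

\section{Some indecomposable $\M$-modules}

Every finite-dimensional $\C[y]$-module $\Omega$ is the top level of a possibly logarithmic $M(1)$-module $M(1)\otimes\Omega$. Theorem \ref{zhu} determines exactly how $\M$ acts on this top level. We record two consequences.

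For $y\in\C^n$, join $i$ and $j$ by an edge if $y_i-y_j\in\{0,\pm1,\dots,\pm m\}$. Let $W_y\subset S_n$ be the subgroup preserving each connected component of this graph.

\begin{corollary}
The top levels of the Feigin--Fuchs modules with parameters $y$ and $y'$ are isomorphic $A(\M)$-modules if and only if $y'\in W_yy$.
\end{corollary}
\pf The value of $f\in\Qt(n)$ does not change when two coordinates whose difference lies in $\{0,\pm1,\dots,\pm m\}$ are exchanged. Such exchanges connect $y$ to every point of $W_yy$.

Suppose that $y'\notin W_yy$. Choose a $W_y$-invariant polynomial $g$ with $g(y)\ne0$ and $g(y')=0$. Put $f(t)=g(t)\prod D(t_i-t_j)$, where the product is over the pairs $i<j$ in different components. The polynomial $f$ is $W_y$-invariant. For $i,j$ in different components, both $f$ and $s_{ij}f$ are divisible by $D(t_i-t_j)$. So $f\in\Qt(n)$, while $f(y)\ne0=f(y')$. \qed

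\begin{corollary}\label{indec}
Let $\Omega$ be supported at a point $y$ with $y_i-y_j\notin\{\pm1,\dots,\pm m\}$ for all $i,j$. Then $A(\M)$ and $\C[y]$ have the same image in ${\rm End}\,\Omega$.

In particular, let $\Omega$ be the coinvariant algebra of $S_n$. Then $L(0)$ is diagonalizable on $M(1)\otimes\Omega$, and the top level is a cyclic indecomposable $A(\M)$-module of dimension $n!$ and Loewy length $\binom n2+1$.
\end{corollary}
\pf The symmetric polynomial $\prod_{i<j}\prod_{l=1}^m((y_i-y_j)^2-l^2)$ is invertible on $\Omega$. The ideal which it generates in $\C[y]$ is contained in $\Qt(n)$. This proves the first claim.

The zero mode part of $L(0)$ is
$$\frac1{2p}\sum_iy_i^2-\frac{m^2(n^3-n)}{24p},$$
and this acts as a scalar on the coinvariant algebra. That algebra is local of dimension $n!$, and its socle lies in degree $\binom n2$. The second claim follows. \qed

For $n=2$ this is the non-logarithmic self-extension of the self-dual module constructed in \cite{AM1}.

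\section{Defining relations}

Let $\PP=\bigoplus_{N\ge0}\PP_N\subset\K$ be the vertex subalgebra generated by $\psi^1,\dots,\psi^n$. Here $\PP_N$ is spanned by the coefficients of the products $Y(\psi^{a_1},z_1)\cdots Y(\psi^{a_N},z_N){\bf 1}$. Equivalently, it is spanned by the coefficients of the series $\Phi_{\mathbf a}$.

Let $Q_m(N)^*$ be the graded dual of $Q_m(N)$, and define
$$\DD_{n,N}=\big(Q_m(N)^*\otimes(\C^n)^{\otimes N}\otimes{\rm sgn}\big)_{S_N}.$$
This is a $\mathfrak{gl}_n$-module. Its graded dual is the space of families $(F_{\mathbf a})$ of quasi-invariants which obey the sign rule of Proposition \ref{quasi}. By that proposition, there is a surjection
$$\pi:\DD_{n,N}\longrightarrow\PP_N,\qquad\ell\otimes v_{a_1}\otimes\dots\otimes v_{a_N}\mapsto\ell(\Phi_{\mathbf a}).$$
By Lemma \ref{relations} it commutes with $\mathfrak n$.

\begin{theorem}\label{pres}
For all $n,p\ge2$ and $N\ge0$, the map $\pi$ is an isomorphism. The algebra $\PP$ is the universal vertex superalgebra generated by $n$ elements of the parity of $p$ which satisfy (\ref{rel}).
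\end{theorem}
\pf The idea is to pass to a larger rank, where Theorem \ref{BA} applies. The lattice superalgebra of rank $n$ embeds in that of rank $n+N$, and the vectors $\psi^a$ with $a\le n$ are the same in both. Likewise, $\DD_{n,N}$ is a sum of weight spaces of $\DD_{n+N,N}$. These inclusions are compatible with $\pi$.

The kernel of $\pi$ is a sum of weight spaces. Let $w\in\DD_{n,N}$ be a vector of weight $(\mu_1,\dots,\mu_n)$ with $\pi(w)=0$. Choose a sequence $b_1,\dots,b_N$ in which each $a$ occurs $\mu_a$ times, and set
$$E=\prod_{i=1}^NE_{n+i,b_i},\qquad E'=\prod_{i=1}^NE_{b_i,n+i}.$$
The factors of $E$ are strictly lower triangular, so $\pi(Ew)=0$.

The vector $Ew$ has weight $(0^n,1^N)$. The group $S_N$ permutes the basis tensors of this weight simply transitively. Hence $Ew$ is the class of $\ell\otimes v_{n+1}\otimes\dots\otimes v_{n+N}$ for some $\ell\in Q_m(N)^*$, and we get
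$$\ell(\Phi_{(n+1,\dots,n+N)})=0 .$$
Apply $\sigma$. By Theorem \ref{BA} and Lemma \ref{symbol}, the functional $\ell$, applied in the variable $z$, annihilates $\Psi_N(z,x)$. By Theorem \ref{known}(ii) we have $\ell=0$, so $Ew=0$.

On the tensors of weight $(\mu_1,\dots,\mu_n,0^N)$, the operator $E'E$ is multiplication by $\mu_1!\cdots\mu_n!$. So $w=0$, and $\pi$ is an isomorphism.

Now let $\varphi^1,\dots,\varphi^n$ be elements of the parity of $p$ in a vertex superalgebra $V$, satisfying (\ref{rel}). Let $\PP'\subset\PP\times V$ be the subalgebra generated by the pairs $(\psi^a,\varphi^a)$. These pairs also satisfy (\ref{rel}), so Proposition \ref{quasi} gives a surjection $\bigoplus_N\DD_{n,N}\to\PP'$. Its composite with the projection $\PP'\to\PP$ is the isomorphism $\pi$. Hence $\PP'\cong\PP$, and the other projection is a homomorphism $\PP\to V$ with $\psi^a\mapsto\varphi^a$. \qed

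\section{Graded dimensions and a semi-infinite realization}

Multiplication by $e^\delta$ is an invertible operator on $V_L$ which preserves $\K$. For $k\ge0$ we define
$$\W^{(k)}=(e^\delta)^{-k}\,\PP_{nk}\subset\W .$$

\begin{lemma}\label{increasing}
We have $\W^{(k)}\subset\W^{(k+1)}$.
\end{lemma}
\pf By Theorem \ref{zhu}, the vector $H_0$ is a nonzero multiple of ${\bf 1}$. So $e^\delta\in\PP_n$ by (\ref{H}).

The operators $\delta(j)$ commute with the $f_i$. Hence $\delta(j)\psi^a=p\,\delta_{j,0}\,\psi^a$ for $j\ge0$, and each $\PP_N$ is stable under these operators.

Write $Y(e^\delta,z)=E^-(z)E^+(z)e^\delta z^{\delta(0)}$, where $E^\pm(z)$ is the usual exponential in the $\delta(\pm j)$, $j>0$. For $v\in\PP_N$ we have $E^+(z)^{-1}v\in\PP_N[z^{-1}]$, and
$$Y(e^\delta,z)E^+(z)^{-1}v=z^{pN}E^-(z)e^\delta v .$$
Taking the coefficient of $z^{pN}$ gives $e^\delta v\in\PP_{N+n}$. \qed

Let $\Lambda$ be the set of $\mu\in\Z^n$ with $\mu_1\ge\dots\ge\mu_n$ and $\sum\mu_i=0$. Let $d_\mu$ be the dimension of the irreducible $\mathfrak{sl}_n$-module of highest weight $\mu$. Put $(q)_r=\prod_{j=1}^r(1-q^j)$ and
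$$h_\mu=\frac p2\sum_i\mu_i^2+m\sum_i\Big(\frac{n+1}2-i\Big)\mu_i,\qquad g_\mu(q)=d_\mu\,q^{h_\mu}\prod_{i<j}\big(1-q^{\mu_i-\mu_j+j-i}\big).$$
The character formula proposed in \cite{FT} was proved by Sugimoto for $p\ge n-1$ (\cite{S1}, \cite{S2}; see also \cite{AF}). After adding the boson $\delta$, it reads
\begin{equation}\label{FT}
{\rm tr}_\W\,q^{L(0)}=\frac1{(q)_\infty^n}\sum_{\mu\in\Lambda}g_\mu(q).
\end{equation}

\begin{theorem}\label{semi}
For all $n,p\ge2$ and $k\ge0$ we have
\begin{equation}\label{finite}
{\rm tr}_{\W^{(k)}}\,q^{L(0)}=\sum_{\mu\in\Lambda,\ \mu_n\ge-k}\frac{g_\mu(q)}{\prod_{i=1}^n(q)_{\mu_i+k+n-i}} .
\end{equation}
The graded dimension of $\bigcup_k\W^{(k)}$ is the right side of (\ref{FT}). If $p\ge n-1$, then
$$\W(p)_{A_{n-1}}\otimes M_\delta(1)=\bigcup_k\W^{(k)}\cong\varinjlim_k\DD_{n,nk},$$
and $\M$ is the limit of the weight spaces of $\DD_{n,nk}$ of weight $(k,\dots,k)$.
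\end{theorem}
\pf Put $N=nk$. By Schur--Weyl duality, $\DD_{n,N}$ is a sum over the partitions $\lambda$ of $N$ with at most $n$ rows. The $\lambda$-th summand is the tensor product of the irreducible $\mathfrak{gl}_n$-module of highest weight $\lambda$ with the graded dual of ${\rm Hom}_{S_N}(\tau_{\lambda'},Q_m(N))$, where $\lambda'$ is the transposed partition.

By Theorem \ref{known}(iv) and the hook formula for $s_{\lambda'}(1,q,q^2,\dots)$, the second factor has Hilbert series
$$q^{m\binom N2+mc(\lambda)+\sum_i\binom{\lambda_i}2}\ \frac{\prod_{i<j}(1-q^{\lambda_i-\lambda_j+j-i})}{\prod_i(q)_{\lambda_i+n-i}} .$$
An element of degree $d$ is sent by $\pi$ to a vector of conformal weight $Nh+d-m\binom N2$. The operator $(e^\delta)^{-k}$ lowers this weight by $k^2np/2$.

Write $\lambda_i=\mu_i+k$, so that $\mu\in\Lambda$ and $\mu_n\ge-k$. Since $c(\lambda)=\sum_i\binom{\lambda_i}2-\sum_i(i-1)\lambda_i$, we have
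$$Nh+mc(\lambda)+\sum_i\binom{\lambda_i}2-\frac{k^2np}2=h_\mu .$$
Formula (\ref{finite}) now follows from Theorem \ref{pres}.

Only finitely many $\mu$ contribute to a given power of $q$. So as $k\to\infty$, the series (\ref{finite}) converges coefficientwise to the right side of (\ref{FT}). By Lemma \ref{increasing}, this limit is the graded dimension of the union. For $p\ge n-1$, the union is thus a graded subspace of $\W$ with the same graded dimension, and so it equals $\W$. The statement about $\M$ follows by taking the part of charge zero. \qed

\section{Conclusion and future work}

Quasi-invariants have entered in two dual ways. As functions of the positions of the fields $\psi^a$, they describe the states of the triplet algebra. As functions of the momentum, they describe the zero modes of the singlet algebra. The two descriptions are linked by the Baker--Akhiezer function.

The main question left open is whether $A(\M)\to\Qt(n)$ is injective for $n\ge3$, as we expect. By Theorem \ref{zhu}, this is equivalent to the statement that $\mathcal H$ spans $A(\M)$. For $p\ge n-1$, Theorem \ref{semi} turns it into a question about quasi-invariants in $nk$ variables. It would also be interesting to treat the types $D$ and $E$, where the proof of Proposition \ref{upper} still applies but our construction of the vectors $H_\nu$ does not.

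\end{document}
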